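\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the optimal $L_p$-$L_4$ Khintchine inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, the same for all $p\ge4$, of the sharp comparison between the $p$th and the fourth moment of a Rademacher sum, due to Barański, Murawski, Nayar and Oleszkiewicz. It consists in differentiating the ratio of the two moments at a maximizer, with respect to the largest coefficient. The method also allows the fourth moment to be replaced by any even moment.
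\end{abstract}

\maketitle

\section{Introduction}

Let $\ve_1,\ve_2,\ldots$ be independent random signs, each uniform on $\{-1,1\}$. A vector $a\in\R^n$ defines the Rademacher sum $S=S_a=\sum_{i=1}^n a_i\ve_i$. We write $\|S\|_p=(\E|S|^p)^{1/p}$ and study, for $p,q>0$, the Khintchine constants
\[
C_{p,q,n}=\max_{a\in\R^n\setminus\{0\}}\frac{\|S_a\|_p}{\|S_a\|_q},
\qquad C_{p,q}=\sup_{n\ge1}C_{p,q,n}.
\]
The maximum exists because the ratio is continuous and invariant under scaling. Put $\gamma_p=\|G\|_p$, where $G$ is a standard Gaussian variable. The sums $n^{-1/2}(\ve_1+\dots+\ve_n)$ are uniformly subgaussian and converge to $G$ in law, so their moments converge as well. Hence $C_{p,q}\ge\gamma_p/\gamma_q$.

The study of these constants goes back to Khintchine \cite{K23}. The classical sharp upper bound is
\begin{equation}\label{eq:classical}
\|S\|_r\le\gamma_r\|S\|_2,\qquad r\ge2,
\end{equation}
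due to Whittle \cite{W60} for $r\ge3$ and to Haagerup \cite{H81} for $2<r<3$. The constants $C_{2,q}$ with $q<2$ were determined by Szarek \cite{S76} for $q=1$ and by Haagerup in general. Nayar and Oleszkiewicz \cite{NO12} proved that $C_{p,q}=\gamma_p/\gamma_q$ when $p>q$ are both even integers; another proof is in \cite{HNT23}. Our purpose is to give a simple proof of the following theorem of Barański, Murawski, Nayar and Oleszkiewicz \cite{BMNO}.

\begin{theorem}\label{thm:main}
The equality $C_{p,4}=\gamma_p/\gamma_4$ holds for every real $p\ge4$.
\end{theorem}

The original proof has two parts. For $4\le p\le8$ it writes $\E|S|^p$ as a weighted sum of the moments $\E|S_i|^{p-2}$, where $S_i$ is $S$ with the $i$th sign replaced by a uniform variable, and applies \eqref{eq:classical} to each term. For large $p$ the resulting bound is too weak. The range $p\ge5$ is therefore treated by a much longer argument, which finds the maximizers of $\E|S|^p$ for given $\sum a_i^2$ and $\sum a_i^4$, passes to a shifted Gaussian, and applies the Nazarov--Podkorytov lemma. Starting from the same description of maximizers, Gao and Qian \cite{GQ26} showed that equal coefficients attain $C_{p,4,n}$ for $p\ge5$, by differentiating the ratio along the family $(x,1,\ldots,1)$.

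We keep the variables $S_i$, and the idea of applying \eqref{eq:classical} to them, from \cite{BMNO}. The new observation is that at a maximizer of the ratio there is no need to sum over $i$. Each nonzero coefficient gives an equation of its own, and the equation for the largest one proves the theorem for all $p\ge4$ at once. No description of the maximizers is needed, and none is obtained. Iterating the argument gives an extension which we have not found in the literature.

\begin{theorem}\label{thm:even}
The equality $C_{p,q}=\gamma_p/\gamma_q$ holds for every even integer $q\ge2$ and every real $p\ge q$.
\end{theorem}

Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}, with \eqref{eq:classical} as its only outside ingredient. The other two sections are independent complements. Section \ref{sec:even} proves Theorem \ref{thm:even}, and Section \ref{sec:free} shows that in the proof of Theorem \ref{thm:main} even \eqref{eq:classical} can be replaced by a crude direct estimate.

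\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For a random variable $X$ set $m_r(X)=\E|X|^r/\E|G|^r$. Expanding the powers gives
\begin{equation}\label{eq:m24}
m_2(S)=\sum_{i=1}^n a_i^2,\qquad
m_4(S)=\Big(\sum_{i=1}^n a_i^2\Big)^2-\frac23\sum_{i=1}^n a_i^4.
\end{equation}
Let $U$ be uniform on $[-1,1]$ and independent of the signs, and put
\[
S_i=a_iU+\sum_{j\ne i}a_j\ve_j.
\]
We can realize $U$ as $\sum_{k\ge1}2^{-k}\ve_k'$ with new independent signs $\ve_k'$. Thus $S_i$ is a uniform limit of Rademacher sums, and it inherits every dimension-free comparison of their moments, in particular \eqref{eq:classical}.

We need one lemma. Its first formula is a termwise version of \cite[Lemma 4]{BMNO}, an identity which is also an instance of the zero-bias construction of Goldstein and Reinert \cite{GR97}. Tang and Tkocz \cite{TT26} recently used that identity in a short proof of Szarek's inequality.

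\begin{lemma}\label{lem:critical}
For $r>2$ we have
\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial a_i}\,m_r(S)=r\,a_i\,m_{r-2}(S_i).
\end{equation}
Consequently, if $p,q>2$ and $a$ attains $C_{p,q,n}$, then
\begin{equation}\label{eq:critical}
\frac{m_p(S)}{m_q(S)}=\frac{m_{p-2}(S_i)}{m_{q-2}(S_i)}
\qquad\text{whenever }a_i\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(x)=|x|^r$ and $T=\sum_{j\ne i}a_j\ve_j$. Then
\[
\frac{\partial}{\partial a_i}\E f(S)
=\frac12\,\E\big[f'(T+a_i)-f'(T-a_i)\big]
=a_i\,\E f''(T+a_iU)
=r(r-1)\,a_i\,\E|S_i|^{r-2}.
\]
Dividing by $\E|G|^r=(r-1)\E|G|^{r-2}$ gives \eqref{eq:derivative}. A vector attaining $C_{p,q,n}$ maximizes $\frac1p\log m_p(S)-\frac1q\log m_q(S)$ on the open set $\R^n\setminus\{0\}$. The $i$th partial derivative of this function is
\[
a_i\left(\frac{m_{p-2}(S_i)}{m_p(S)}-\frac{m_{q-2}(S_i)}{m_q(S)}\right),
\]
and its vanishing gives \eqref{eq:critical}.
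\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $n$ and let $a$ attain $C_{p,4,n}$. It suffices to show that $m_p(S)\le m_4(S)^{p/4}$, since this says that $C_{p,4,n}\le\gamma_p/\gamma_4$. After permuting the coefficients, changing their signs and rescaling, we may assume that
\begin{equation}\label{eq:normalization}
a_1=\max_i|a_i|
\qquad\text{and}\qquad
m_2(S_1)=\sum_{i=1}^n a_i^2-\frac23a_1^2=1.
\end{equation}
Since $\sum a_i^4\le a_1^2\sum a_i^2$, formula \eqref{eq:m24} yields
\begin{equation}\label{eq:m4}
m_4(S)\ge\Big(\sum_{i=1}^n a_i^2\Big)\Big(\sum_{i=1}^n a_i^2-\frac23a_1^2\Big)
=1+\frac23a_1^2\ge1.
\end{equation}
On the other hand, $m_{p-2}(S_1)\le1$ by \eqref{eq:classical}. Hence \eqref{eq:critical} with $q=4$ and $i=1$ gives
\[
m_p(S)=m_4(S)\,m_{p-2}(S_1)\le m_4(S)\le m_4(S)^{p/4}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:even}}\label{sec:even}

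The case $q=2$ is \eqref{eq:classical}, and the remaining cases follow by induction from the next proposition.

\begin{proposition}\label{prop:shift}
Let $p\ge q\ge2$ be real numbers. If $C_{p,q}=\gamma_p/\gamma_q$, then $C_{p+2,q+2}=\gamma_{p+2}/\gamma_{q+2}$.
\end{proposition}

\begin{proof}
Let $a$ attain $C_{p+2,q+2,n}$. Among the indices with $a_i\ne0$ choose one for which $m_q(S_i)$ is smallest, and rescale $a$ so that $m_q(S_i)=1$. The hypothesis gives $m_p(S_i)\le1$, while \eqref{eq:classical} gives $m_2(S_i)\ge1$. The function $a\mapsto m_{q+2}(S_a)$ is homogeneous of degree $q+2$, so Euler's identity and \eqref{eq:derivative} show that
\[
m_{q+2}(S)=\sum_{j=1}^n a_j^2\,m_q(S_j)\ge\sum_{j=1}^n a_j^2\ge m_2(S_i)\ge1.
\]
Therefore, by \eqref{eq:critical},
\[
m_{p+2}(S)=m_{q+2}(S)\,m_p(S_i)\le m_{q+2}(S)\le m_{q+2}(S)^{\frac{p+2}{q+2}}.
\]
Thus $C_{p+2,q+2,n}\le\gamma_{p+2}/\gamma_{q+2}$ for every $n$. The matching lower bound for $C_{p+2,q+2}$ was noted in the introduction.
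\end{proof}

\section{Proof of Theorem \ref{thm:main} without Haagerup's inequality}\label{sec:free}

In Section \ref{sec:main} we discarded the term $\frac23a_1^2$ in \eqref{eq:m4}. If we keep it, the following weak form of \eqref{eq:classical} is enough.

\begin{lemma}\label{lem:weak}
If $a$ satisfies \eqref{eq:normalization} and $0<\theta<1$, then
\[
m_{2+2\theta}(S_1)\le\Big(1+\frac23a_1^2\Big)^{\theta/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}, with Lemma \ref{lem:weak} in place of \eqref{eq:classical}]
The case $p=4$ is trivial. For $p=4+2\theta\in(4,6)$ take a maximizer satisfying \eqref{eq:normalization}. By \eqref{eq:critical}, Lemma \ref{lem:weak} and \eqref{eq:m4},
\[
m_p(S)=m_4(S)\,m_{2+2\theta}(S_1)\le m_4(S)^{1+\theta/2}=m_4(S)^{p/4}.
\]
For $p\ge6$ we use induction in steps of two. The theorem for the exponent $p-2$, together with \eqref{eq:m24}, gives $m_{p-2}\le m_4^{(p-2)/4}\le m_2^{(p-2)/2}$ for all Rademacher sums. This is \eqref{eq:classical} with $r=p-2$, the only case that Section \ref{sec:main} uses for the exponent $p$.
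\end{proof}

The proof of the lemma starts from the standard Fourier formula for moments, as does \cite{H81}, but bounds the oscillating part of the integral trivially.

\begin{proof}[Proof of Lemma \ref{lem:weak}]
Let $r=2+2\theta$. The characteristic function of $S_1$ is
\[
\phi(t)=\frac{\sin(a_1t)}{a_1t}\prod_{i=2}^n\cos(a_it).
\]
The integral $\int_0^\infty(\cos(tx)-1+t^2x^2/2)\,t^{-r-1}\dd t$ converges and has a nonnegative integrand. By scaling, it is a positive constant multiple of $|x|^r$. Taking expectations with $x=S_1$ and with $x=G$, both of variance one, we find
\begin{equation}\label{eq:fourier}
m_r(S_1)-1=\frac1I\int_0^\infty\frac{\phi(t)-e^{-t^2/2}}{t^{3+2\theta}}\dd t,
\end{equation}
where the substitution $u=t^2/2$ and two integrations by parts give
\[
I=\int_0^\infty\frac{e^{-t^2/2}-1+t^2/2}{t^{3+2\theta}}\dd t
=\frac{\Gamma(1-\theta)}{2^{2+\theta}\,\theta(1+\theta)}
\ge\frac1{2^{2+\theta}\,\theta(1+\theta)}.
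\]

We use the elementary bounds
\[
0\le\frac{\sin x}{x}\le e^{-x^2/6}\quad(0<x\le\pi),
\qquad
|\cos x|\le e^{-x^2/2}\quad(0\le x\le\tfrac74).
\]
The first follows from Euler's product for the sine and $1-y\le e^{-y}$. The second follows on $[0,\frac\pi2)$ by integrating $\tan x\ge x$, and on $[\frac\pi2,\frac74]$ from $|\cos x|\le\frac74-\frac\pi2<\frac15<e^{-49/32}$.

Put $c=\min(a_1,1)$ and $t_0=\frac7{4c}$. Since $\frac13a_1^2+\sum_{i\ge2}a_i^2=1$ and $a_1$ is the largest coefficient, we have $|a_i|\le c$ for $i\ge2$ and $a_1\le\sqrt3\,c$. As $\frac74\sqrt3<\pi$, the two bounds give $\phi(t)\le e^{-t^2/2}$ for $0<t\le t_0$. For $t>t_0$ we use only $\phi(t)\le\frac1{a_1t}\le\frac1{ct}$. Thus \eqref{eq:fourier} yields
\[
m_r(S_1)-1\le\frac1{cI}\int_{t_0}^\infty\frac{\dd t}{t^{4+2\theta}}
\le\frac{4\theta}{3c\,t_0^3}\cdot\frac{3+3\theta}{3+2\theta}\Big(\frac2{t_0^2}\Big)^{\theta}
\le\frac{4\theta}{3c\,t_0^3}
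=\frac{256}{1029}\,\theta c^2\le\frac{\theta c^2}4.
\]
The third inequality holds because $(t_0^2/2)^\theta\ge(3/2)^\theta\ge1+\frac\theta3\ge\frac{3+3\theta}{3+2\theta}$. Finally, $e^{x/2}\le1+\frac23x$ on $[0,1]$, by convexity and $\sqrt e<\frac53$. Hence
\[
m_r(S_1)\le e^{\theta c^2/4}\le\Big(1+\frac23c^2\Big)^{\theta/2}
\le\Big(1+\frac23a_1^2\Big)^{\theta/2}.\qedhere
\]
\end{proof}

\end{document}
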